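\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A Short Proof of the Suboptimality of Least Squares\\
for Large Classes and for Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kur, Rakhlin and Guntuboyina gave a lower bound on the risk of least squares
over convex non-Donsker classes. They deduced that least squares is minimax
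suboptimal for estimating a convex set from noisy values of its support function
in dimension $d\ge6$. We give short proofs of both results. The proof for convex
sets rests on one estimate for a spherical cap, used at two scales. It needs no
local entropy bound around a polytope, no concentration theorem for the
estimator, and no comparison of empirical and population norms. It yields the
lower bound $c_d\,n^{-2/(d-1)}$, without the logarithmic loss of the original.
\end{abstract}

\paragraph{keywords} Least squares, non-Donsker classes, support function,
risk lower bounds

\section{Introduction and main results}

Suppose that an unknown member $f^*$ of a convex class $\F$ is observed through
\[
Y_i=f^*(X_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the $\xi_i$ are i.i.d.\ $N(0,1)$ and independent of the design
$X_1,\dots,X_n$. A least squares estimator (LSE) $\hat f_n$ is any measurable
choice of a minimizer of $\sum_i(Y_i-f(X_i))^2$ over $\F$. Write $\PP_n$ for the
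empirical measure of the design, $\|\cdot\|_{\mathbb Q}$ for the
$L^2(\mathbb Q)$ norm, and $\N(\epsilon,\G,\PP_n)$ for the covering numbers of a
class $\G$. Let
\[
\ip{\xi}{f}_n=\frac1n\sum_{i=1}^n\xi_if(X_i),\qquad
\W(\G)=\E_\xi\sup_{f\in\G}\ip{\xi}{f}_n,\qquad
B(f,t)=\{g\in\F:\|g-f\|_{\PP_n}\le t\}.
\]

When the entropy of $\F$ is of order $\epsilon^{-p}$ with $p>2$, the minimax
squared error is of order $n^{-2/(2+p)}$, while the classical analysis of the LSE
gives only $n^{-1/p}$. \citet{BM} built special classes on which the slower rate
occurs. \citet*{KRG} found general conditions that force it, up to logarithms,
and showed that it occurs for support functions of convex sets. We give simpler
proofs of their general theorem (Theorem~\ref{thm:general}) and of their result
on convex sets (Theorem~\ref{thm:sets}).

\paragraph{Assumptions: Fixed design}
Fix $p>2$, $\beta,\gamma\ge0$, $A\ge1$ and $\kappa>0$. Put $\ell=\log n$,
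$s=\frac\gamma2(\frac p2-1)$ and
\[
\eta=n^{-\frac1{2p}}\ell^{-s},\qquad
w=n^{-\frac1{2p}}\ell^{\frac\beta p+s},\qquad
t_n=\kappa\eta^2/w=\kappa\,n^{-\frac1{2p}}\ell^{-\frac\beta p-3s}.
\]
We ask for a function $f_0\in\F$ with a rich neighborhood, and a function
$f_{(n)}\in\F$ close to it:
\begin{gather}
\log\N(\epsilon,B(f_0,2\epsilon),\PP_n)\ge\epsilon^{-p}/A
\quad\text{at }\epsilon=An^{-1/p}\ell^\gamma,\label{A1}\\
\|f_{(n)}-f_0\|_{\PP_n}\le A\eta.\label{A2}
\end{gather}
The neighborhood of $f_{(n)}$ should be small in one of two senses:
\begin{align}
\log\N(u,B(f_{(n)},t),\PP_n)&\le A\sqrt n\,\ell^{ps}\log^\beta(1/u)\,(t/u)^p
&&\text{for $t=t_n$ and all $u\in[wt,t]$,}\label{A3}\\
\W(B(f_{(n)},t))&\le Awt&&\text{for some $t\in(0,t_n]$.}\label{A4}
\end{align}

\begin{theorem}\label{thm:general}
Let $\kappa\le\kappa_0(p,A)$ and $n\ge n_0(p,\beta,\gamma,A,\kappa)$. If the
convex class $\F$ satisfies \eqref{A1}, \eqref{A2} and one of \eqref{A3},
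\eqref{A4}, then for $f^*=f_{(n)}$,
\[
\E\|\hat f_n-f^*\|_{\PP_n}^2\ \ge\ t_n^2
=\kappa^2\,n^{-\frac1p}(\log n)^{-\frac{2\beta}p-3\gamma(\frac p2-1)}.
\]
\end{theorem}

\begin{remark}\label{rem:exponent}
This is Theorem~1 of \citet{KRG}, with the scales and the conclusion that appear
in its proof. The printed statement has $s/2$ in place of $s$ in the ranges of
$t$ and $u$ and in the conclusion. The two versions agree when $\gamma=0$. When
$\gamma>0$ the printed exponent cannot be correct: Appendix~\ref{app} shows that
the exponent above is the best possible.
\end{remark}

\subsection{The ideas behind the proofs}

Both proofs bound the single number $\E\ip{\xi}{\hat f_n-f^*}_n$ from two sides.
The definition of the LSE says that, for every $g\in\F$,
\begin{equation}\label{basic}
\ip{\xi}{\hat f_n-f^*}_n-\tfrac12\|\hat f_n-f^*\|_{\PP_n}^2
\ \ge\ \ip{\xi}{g-f^*}_n-\tfrac12\|g-f^*\|_{\PP_n}^2 .
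\end{equation}
We discard the square on the left and choose $g$ to follow the noise. Thus the
LSE is well correlated with the noise. It remains to show that an estimator with
small risk cannot be.

For convex sets the truth is a polytope, and its support function is linear on
most small caps of the sphere. On such a cap the error is itself a support
function, and convexity controls it by its \emph{population} norm on a larger
cap. The risk therefore enters the estimate directly. The other caps, which meet
the kinks, hold a small fraction of the design. The classical entropy bound for
convex functions is in the supremum norm, so it applies to those points wherever
they lie, and they contribute little because they are few. We never need to
understand the error near a kink.

\subsection{Discussion: earlier proofs}

The proof of \citet{KRG} for convex sets uses the concentration theorem of
\citet{Ch}, the norm comparison of \citet{RST}, a maximal inequality with
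bracketing, and the local bracketing entropy theorem of \citet{KGGS}. The last of
these is carried to the sphere through a triangulation, and a separate argument
confines the LSE to a bounded set. None of these steps occurs below, and we
bypass their intermediate corollary for abstract random designs. We keep their
central idea, shared with \citet{KGGS}: take a polytope with about $\sqrt n$
vertices, and compare its neighborhood with that of the ball.

Testing the LSE against a noise-dependent competitor and taking expectations
appears in \citet{KR}, there combined with Chatterjee's theorem. \citet{PN}
characterize the worst-case risk through local Gaussian widths. The closest recent
work is \citet{Wang}, who already removed the logarithms for convex regression on
Euclidean domains with bounded slopes or values. Wang also compares expected gains
from fitting the noise, and uses the convexity of the error on each cell of a
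piecewise affine truth. That paper controls the noise through Moreau envelopes and
a multiscale integral representation, and it needs a further estimate to pass from
empirical to population quantities. It also treats the bias and the critical
dimension, which we do not. Our contribution is the short route through
Lemma~\ref{lem:cap}, which deals at once with the linear pieces, the kinks, the
population loss and the absence of a bound on the estimator.

\section{Application: Estimating a convex set from its support function}

The support function of a nonempty compact convex set $K\subset\R^d$ is
$h_K(u)=\max_{x\in K}\ip xu$. We observe $Y_i=h_{K^*}(X_i)+\xi_i$ with
$X_i\in\Sd$. The truth $K^*$ belongs to the family $\mathcal C(1)$ of such sets
contained in the unit ball $B_d$, and the LSE $\hat K_n$ is taken over \emph{all}
compact convex sets. For $d\ge6$, \citet{GKM} bounded its empirical squared error
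by $O_P(n^{-2/(d-1)})$, whereas \citet{Gu} showed that the minimax rate is the
smaller quantity $n^{-4/(d+3)}$. Corollary~2 of \citet{KRG} gives the lower bound
$c_dn^{-2/(d-1)}(\log n)^{-\gamma_d}$ for the LSE under the uniform random design.

We treat random and fixed designs together. Put
\[
D=d-1,\qquad \delta=n^{-1/D},\qquad U(v,\rho)=\{u\in\Sd:|u-v|\le\rho\}.
\]
Let $X_1,\dots,X_n$ be independent, and let $\PP$ be the average of their laws.
Assume that, for constants $0<a\le1\le b$,
\begin{equation}\label{design}
a\rho^D\le\PP(U(v,\rho))\le b\rho^D
\qquad\text{for all $v\in\Sd$ and $\delta/a\le\rho\le1$.}
\end{equation}
The uniform random design satisfies \eqref{design} with $a,b$ depending only on
$d$. So does a fixed design that is a maximal separated set, in which case
$\PP=\PP_n$. More generally, \eqref{design} holds for fixed points that are
$c\delta$-separated and $C\delta$-dense, with $a,b$ depending on $d,c,C$.

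\begin{theorem}\label{thm:sets}
Let $d\ge6$ and assume \eqref{design}. There is $c=c(d,a,b)>0$ such that, for
all $n\ge1$,
\[
\sup_{K^*\in\mathcal C(1)}\E\|h_{\hat K_n}-h_{K^*}\|_{\PP}^2\ \ge\ c\,n^{-2/(d-1)}.
\]
The bound also holds for i.i.d.\ design points with any density that is bounded
away from zero, with $c$ depending on that density.
\end{theorem}

The proof applies unchanged to the LSE over $\mathcal C(1)$.

\section{Proofs}

\paragraph{Notation}
The positive constants $c,C$ may change from line to line. They depend only on
$p,A$ in Section~\ref{sec:general}, and only on $d,a$ in
Sections~\ref{sec:sets}--\ref{sec:poly}. A \emph{$\rho$-net}, for $\rho\le1$, is a
maximal subset of $\Sd$ with pairwise distances greater than $\rho$. The caps of
radius $\rho$ about its points cover the sphere. By comparing areas, it has
between $c\rho^{-D}$ and $C\rho^{-D}$ points, at most $C$ of which lie in any cap
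of radius $5\rho$.

\paragraph{Standard facts}
We use four classical results. For the first two see \citet[Theorems 5.22 and
5.30]{Wa}, and for the third \citet[Theorem 3.20]{BLM}.
\begin{enumerate}
\item[(F1)] \emph{Dudley's bound.}
$\W(\G)\le C\bigl(\epsilon+n^{-1/2}\int_\epsilon^\infty
\sqrt{\log\N(u,\G,\PP_n)}\,du\bigr)$ for all $\epsilon>0$. In particular, if $p>2$
and $\log\N(u,\G,\PP_n)\le An(\epsilon/u)^p$ for all $u\ge\epsilon$, then
$\W(\G)\le C(p,A)\,\epsilon$.
\item[(F2)] \emph{Sudakov's bound.}
$\W(\G)\ge c\,\epsilon\sqrt{n^{-1}\log\N(\epsilon,\G,\PP_n)}$ for all $\epsilon>0$.
\item[(F3)] \emph{The Gaussian Poincar\'e inequality.} For fixed design points,
the variance of $\sup_{f\in\G}\ip{\xi}{f}_n$ is at most
$n^{-1}\sup_{f\in\G}\|f\|_{\PP_n}^2$.
\item[(F4)] \emph{Bronshtein's bound} \citep[Theorem 6]{Br}. The class
$\mathcal L$ of convex $1$-Lipschitz functions from $2B_D$ to $[-1,1]$ has
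$\epsilon$-entropy at most $C(D)\epsilon^{-D/2}$ in the supremum
norm.\footnote{This is often stated on a cube, as in \citet{GS}. The version on a
ball follows because a convex Lipschitz function extends convexly to $\R^D$ with
the same Lipschitz constant.}
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:general}

Since $\sqrt n\,\ell^{ps+\beta}=nw^p$ and $wt_n\ge1/n$, condition \eqref{A3} and
(F1) with $\epsilon=wt_n$ give $\W(B(f^*,t_n))\le Cwt_n$. So under either
hypothesis there is $t\in(0,t_n]$ with $\W(B(f^*,t))\le Cwt$.

Take $\epsilon$ as in \eqref{A1}. By (F2), $\W(B(f_0,2\epsilon))\ge c\eta^2$. For
large $n$ this ball lies within $(A+2)\eta$ of $f^*$. Apply \eqref{basic} to
$g=f^*+\lambda(f-f^*)$, and take the supremum over $f\in B(f_0,2\epsilon)$. For a
small enough $\lambda=\lambda(p,A)\in(0,1)$,
\[
\E\ip{\xi}{\hat f_n-f^*}_n\ \ge\ \lambda c\eta^2-\tfrac12\lambda^2(A+2)^2\eta^2
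\ \ge\ c'\eta^2.
\]
Let $Z=\sup_{f\in B(f^*,t)}\ip{\xi}{f-f^*}_n\ge0$ and
$R^2=\E\|\hat f_n-f^*\|_{\PP_n}^2$. Moving $\hat f_n$ towards $f^*$ until it lies
in $B(f^*,t)$ shows that
\[
\ip{\xi}{\hat f_n-f^*}_n\le Z\bigl(1+\|\hat f_n-f^*\|_{\PP_n}/t\bigr).
\]
By (F3), $(\E Z^2)^{1/2}\le Cwt+t/\sqrt n\le C'wt$. The Cauchy--Schwarz inequality
now gives $c'\eta^2\le C'w(t+R)$. With $\kappa_0=c'/(2C')$ we obtain
$R\ge2t_n-t\ge t_n$. \qed

\subsection{Proof of Theorem \ref{thm:sets}}\label{sec:sets}

We use three lemmas, proved in the next subsections. The first two need only the
lower bound in \eqref{design}.

\begin{lemma}[A set that follows the noise]\label{lem:gain}
For $n\ge C$ there is a random compact convex set $L$ with
$(1-C\delta^2)B_d\subset L\subset B_d$ and $\E\ip{\xi}{h_L}_n\ge c_0\delta^2$,
where $c_0=c_0(d,a)>0$.
\end{lemma}

\begin{lemma}[The cap estimate]\label{lem:cap}
Let $C\delta\le\rho\le1/5$, let $S\subset U(v,\rho)$ be a fixed Borel set, and let
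$k\ge\max\{1,n\PP(S)\}$. Every random support function $g$, however it depends on
the data, satisfies
\[
\E\Bigl(\sum_{i:X_i\in S}\xi_ig(X_i)\Bigr)_+\le
Ck^{1-2/D}\Bigl(\rho^{-D}\,\E\int_{U(v,5\rho)}g^2\,d\PP\Bigr)^{1/2}.
\]
\end{lemma}

\begin{lemma}[Few caps meet a kink]\label{lem:poly}
Let $0<r\le1$, $0<\tau\le1/5$ and $\rho=\tau r$. Let $Q$ be the convex hull of an
$r$-net, and let $T$ be a $\rho$-net. Then $1-r^2/2\le h_Q\le1$ on $\Sd$, and
$h_Q$ agrees with a linear function on $U(y,5\rho)$ for all but at most
$C\tau\rho^{-D}$ points $y\in T$.
\end{lemma}

Define $r$ by $r^4=c_0\delta^2$. Take $Q,T,\rho$ as in Lemma~\ref{lem:poly}, with a
constant $\tau=\tau(d,a,b)$ chosen below, and let $K^*=Q$. We first suppose that
$n\ge n_0(d,a,b)$. Since $\rho$ is of order $\sqrt\delta$, both \eqref{design} and
Lemma~\ref{lem:cap} then apply at radius $\rho$. Write
\[
\Delta=h_{\hat K_n}-h_Q,\qquad R^2=\E\|\Delta\|_\PP^2,\qquad
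G(S)=\E\ip{\xi}{\mathbf 1_S\Delta}_n .
\]
The set function $G$ is additive, and it is finite because
$\sum_i\Delta(X_i)^2\le4\sum_i\xi_i^2$. We may assume $R\le1$.

For large $n$ we have $|h_L-h_Q|\le r^2$ on the sphere. So \eqref{basic} with
$g=h_L$ gives
\begin{equation}\label{lower}
G(\Sd)\ge c_0\delta^2-r^4/2=c_0\delta^2/2.
\end{equation}

Partition the sphere into Borel cells $S_y\subset U(y,\rho)$, $y\in T$, so that
$\PP(S_y)\le b\rho^D$. Call $y$ \emph{good} if $h_Q$ is linear on $U(y,5\rho)$.
The union $S_0$ of the remaining cells has $\PP(S_0)\le Cb\tau$. Split $S_0$ into
at most $C$ pieces, each inside a cap of radius $1/5$, and apply
Lemma~\ref{lem:cap} to each piece with $g=h_{\hat K_n}$ and $k=Cb\tau n$. Since
$\E\|h_{\hat K_n}\|_\PP^2\le(1+R)^2\le4$ and
$\E\ip{\xi}{\mathbf 1_{S_0}h_Q}_n=0$,
\begin{equation}\label{bad}
G(S_0)\le C(b\tau)^{1-2/D}\delta^2.
\end{equation}

If $y$ is good, then on $U(y,5\rho)$ the error $\Delta$ equals the support
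function of a translate of $\hat K_n$. Lemma~\ref{lem:cap} with $k=bn\rho^D$ gives
\begin{equation}\label{good}
\sum_{y\text{ good}}G(S_y)\le Cb\,\delta^2\rho^{D/2-2}
\sum_{y\in T}\Bigl(\E\int_{U(y,5\rho)}\Delta^2\,d\PP\Bigr)^{1/2}
\le Cb\,\delta^2\rho^{-2}R.
\end{equation}
The last step is Cauchy--Schwarz: there are at most $C\rho^{-D}$ caps, and each
point lies in at most $C$ of them. Together, \eqref{lower}--\eqref{good} say that
\begin{equation}\label{final}
c_0/2\le C(b\tau)^{1-2/D}+Cb\,R/\rho^2.
\end{equation}
Choose $\tau$ so that the first term on the right is at most $c_0/4$. Then
$R\ge c\rho^2/b\ge c'\tau^2\delta/b$, as required.

Now let the design be i.i.d.\ with a density $q$ that is bounded away from zero
but possibly unbounded. Remove the set $\{q>M\}$ from every cell and add it to
$S_0$. Then $\PP(S_y)\le b\rho^D$ with $b=CM$, which was our only use of the upper
bound in \eqref{design}. So \eqref{final} holds with $\PP(q>M)+b\tau$ in place of
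$b\tau$. Choose $M$ large and then $\tau$ small.

Finally, for each $n<n_0$, the sets $\{0\}$ and $B_d$ have support functions at
distance $1$. The corresponding laws of the data are at a total variation distance
that is less than $1$ and depends only on $n$. Every estimator thus has risk at
least $c(n)>0$ at one of them, and we decrease $c$ accordingly. \qed

\subsection{Proof of Lemma \ref{lem:gain}}

We use the disjoint caps of \citet{Du} and \citet{Br}, and let the noise select
among them. \citet{CZ} make a similar selection among the tangent planes of a
quadratic.

Put $t=\delta/a$, and let $z_1,\dots,z_J$ be a $4t$-net, so that $J\ge cn$. On the
sphere, the functions
\[
\phi_j(u)=(\ip u{z_j}-1+2t^2)_+=(2t^2-|u-z_j|^2/2)_+
\]
have disjoint supports, and $\phi_j\ge t^2$ on $U(z_j,t)$. Set
$\zeta_j=\sum_i\xi_i\phi_j(X_i)$ and
\[
L=\conv\bigl((1-2t^2)B_d\cup\{z_j:\zeta_j>0\}\bigr),\qquad\text{so that}\qquad
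h_L=1-2t^2+\sum_{j:\zeta_j>0}\phi_j .
\]
The cap $U(z_j,t)$ contains no design point with probability at most
$\exp(-nat^D)\le e^{-1}$. Given a design that meets it, $\zeta_j$ is a centered
Gaussian with standard deviation at least $t^2$. Hence
$\E\ip{\xi}{h_L}_n=n^{-1}\sum_j\E(\zeta_j)_+\ge c\,t^2\ge c\,\delta^2$. \qed

\subsection{Proof of Lemma \ref{lem:cap}}

Identify $v^\perp$ with $\R^D$, and use the chart $u(x)=(v+\rho x)/|v+\rho x|$.
It satisfies $U(v,\rho)\subset u(2B_D)$ and $u(5B_D)\subset U(v,5\rho)$. Set
\[
\varphi(x)=g(v+\rho x)=|v+\rho x|\,g(u(x)),\qquad
H^2=\rho^{-D}\int_{U(v,5\rho)}g^2\,d\PP .
\]
The function $\varphi$ is convex, and $1\le|v+\rho x|\le\sqrt2$ on $5B_D$.

We begin with the usual interior estimate for convex functions. The image of any
unit ball centered in $4B_D$ contains a cap of radius $c\rho$, and so has
$\PP$-measure at least $c\rho^D$. Each such ball therefore contains a point where
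$|\varphi|\le CH$. The closed convex hull of these points has support function at
least $3$, so $\varphi\le CH$ on $3B_D$. One of the points, $x_0$, lies in $B_D$.
If $x\in3B_D$, then $x'=(3x_0-x)/2\in3B_D$ and
\[
\varphi(x)\ge3\varphi(x_0)-2\varphi(x')\ge-5CH.
\]
A convex function bounded by $M$ in absolute value on $3B_D$ is $2M$-Lipschitz on
$2B_D$. Thus, after enlarging $C$, the restriction of $\varphi$ to $2B_D$ belongs
to $CH\cdot\mathcal L$. Writing $X_i=u(x_i)$ for the design points in $S$, we get
\begin{equation}\label{pathwise}
\sum_{i:X_i\in S}\xi_ig(X_i)\le CHZ,\qquad
Z=\sup_{\psi\in\mathcal L}\sum_{i:X_i\in S}\xi_i\frac{\psi(x_i)}{|v+\rho x_i|}\ge0.
\end{equation}

Condition on the design, and let $m$ be the number of points in $S$. If $m\ge1$,
then (F4) lets us apply (F1) to these $m$ points with $p=D/2>2$ and
$\epsilon=m^{-2/D}$. This gives $\E_\xi Z\le Cm^{1-2/D}$. By (F3),
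\[
\E_\xi Z^2\le Cm^{2-4/D}+m\le C'm^{2-4/D},
\]
which also holds for $m=0$. As $m$ is a sum of independent indicators with
$\E m\le k$, we have $\E m^2\le k+k^2\le2k^2$. Jensen's inequality gives
$\E Z^2\le Ck^{2-4/D}$, and the lemma follows from \eqref{pathwise} and
Cauchy--Schwarz. \qed

\subsection{Proof of Lemma \ref{lem:poly}}\label{sec:poly}

Let $V$ be the $r$-net. If $v\in V$ is nearest to $u\in\Sd$, then
$h_Q(u)=\ip uv=1-|u-v|^2/2$. This proves the first claim.

Suppose that $h_Q$ is not linear on $U(y,5\rho)$, and let $v\in V$ be nearest to
$y$. Some $u\in U(y,5\rho)$ then has a nearest point $v'\in V$ with
$\ip u{v-v'}<0\le\ip y{v-v'}$. So $|v-v'|\le3r$, and $y$ is within $5\rho$ of the
hyperplane $(v-v')^\perp$. It follows that $U(y,\rho/2)$ lies in the strip
\[
\bigl\{z\in U(v,2r):\operatorname{dist}(z,(v-v')^\perp)\le6\rho\bigr\},
\]
whose area is at most $C\rho r^{D-1}$. At most $Cr^{-D}$ pairs $v\ne v'$ in $V$
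have $|v-v'|\le3r$, so the strips have total area at most $C\rho/r=C\tau$. The
caps $U(y,\rho/2)$, $y\in T$, are disjoint and each has area at least $c\rho^D$.
Hence at most $C\tau\rho^{-D}$ of them lie in the strips. \qed

\appendix
\section{Sharpness of the exponent in Theorem \ref{thm:general}}\label{app}

This appendix justifies Remark~\ref{rem:exponent} and is not used in the proofs
above. We construct a class that satisfies the hypotheses, in the printed ranges
as well as ours, and on which the LSE has worst-case risk $O(\eta^4/w^2)$. Here
$n$ is large and constants depend on $p,\beta,\gamma$.

An orthonormal basis of $L^2(\PP_n)$, for $n$ distinct design points, identifies
functions with vectors $(x,\theta_1,\dots,\theta_{n-1})$. The noise becomes
$z/\sqrt n$, where $z=(z_0,\dots,z_{n-1})$ is standard Gaussian. Let
$a_k=k^{-1/2-1/p}$ for $1\le k\le n\ell^{-\gamma p}/2$, and $a_k=0$ otherwise. Then
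$\omega:=n^{-1/2}\sum_ka_k\asymp\eta^2$. Define
\[
\alpha_k(x)=\frac x\eta\,a_k+\frac{\sqrt n}{n-1}
\min\Bigl\{wx,\ \omega\Bigl(1-\frac x\eta\Bigr)\Bigr\},\qquad
\F=\{(x,\theta):0\le x\le\eta,\ |\theta_k|\le\alpha_k(x)\text{ for all }k\}.
\]
Each $\alpha_k$ is concave, so $\F$ is convex. Take $f_{(n)}=0$ and
$f_0=(\eta,0)$. Then \eqref{A2} holds.

\paragraph{The entropy conditions}
Let $Cn^{-1/p}\ell^\gamma\le\epsilon\le1/2$ and
$k=\lfloor(2\epsilon)^{-p}\rfloor$. Changing the first $k$ coordinates $\theta_j$
of $f_0$ to $\pm2\epsilon/\sqrt k$ gives $2^k$ points of $B(f_0,2\epsilon)$. Two of
them in a common $\epsilon$-ball differ in at most $k/4$ signs. By Hoeffding's
inequality, at least $e^{k/8}$ such balls are needed to cover them. This gives
\eqref{A1} at all these scales.

For $(x,\theta)\in B(0,t)$ we have $0\le x\le t$, and $\theta$ is the sum of a
point of the box $(t/\eta)\prod_k[-a_k,a_k]$ and a vector of norm at most $2wt$.
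The box $\prod_k[-a_k,a_k]$ has $u$-entropy $O(u^{-p})$: keep the first
$j\asymp u^{-p}$ coordinates and round them to multiples of $j^{-1/2-1/p}$. The
ball of radius $2wt$ has $u$-entropy $O(n(wt/u)^p)$ by the volume bound. Since
$\eta^{-p}\le nw^p$,
\[
\log\N(u,B(0,t),\PP_n)\le Cn(wt/u)^p\qquad\text{for all }0<u\le t.
\]
This gives the inequality in \eqref{A3} for all $u\le t\le Cn^{-1/(2p)}$. By (F1)
it also gives the inequality in \eqref{A4} for all $t$.

\paragraph{The risk}
The function $n^{-1/2}\sum_k\alpha_k(x)=\min\{(w+\omega/\eta)x,\omega\}$ is maximal
for all $x\ge x_1:=\omega/(w+\omega/\eta)$, and each $\alpha_k$ increases on
$[0,x_1]$. Given any truth $f^*=(x^*,\theta^*)\in\F$, put $x'=\max\{x^*,x_1\}$ and
$m=\lfloor n^{3/4}\rfloor$. Define $g=(x',\theta')\in\F$ by $\theta'_k=\theta^*_k$
for $k\le m$ and $\theta'_k=\alpha_k(x')\operatorname{sign}(z_k)$ for $k>m$. If
$\hat x$ is the first coordinate of $\hat f_n$, then
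\begin{align*}
|g-f^*|^2&\le x_1^2+C(m^{-2/p}+\omega^2),\\
\ip z{\hat f_n-g}&\le\eta|z_0|
+\sum_{k\ge1}|z_k|\bigl(\alpha_k(\hat x)-\alpha_k(x')\bigr)
+2\sum_{k=1}^m|z_k|\alpha_k(x').
\end{align*}
Write $y_k=|z_k|-\E|z_k|$. Since $\sum_k\alpha_k(\hat x)\le\sum_k\alpha_k(x')$, the
middle term is at most $|\sum_ky_ka_k|+2\omega n^{-1/2}|\sum_ky_k|$, which has mean
$O(1)$. The last term has mean $O(m^{1/2-1/p}+m\omega/\sqrt n)$. By \eqref{basic},
for some $c>0$,
\[
\E|\hat f_n-f^*|^2\le\E|g-f^*|^2+\frac2{\sqrt n}\E\ip z{\hat f_n-g}
\le x_1^2+O(n^{-1/p-c}).
\]
As $x_1\le\omega/w$, the right side is
$O(\eta^4/w^2)=O\bigl(n^{-1/p}\ell^{-2\beta/p-6s}\bigr)$ uniformly in $f^*$, which
matches Theorem~\ref{thm:general}.

\end{document}
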